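\documentclass[notitlepage,11pt]{article}
\usepackage{amssymb,amsmath,geometry}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\H{\mathbb{H}}
\def\B{\mathcal{B}}
\def\CG{\mathcal{C}(\Gamma)}
\def\eps{\varepsilon}
\def\div{{\rm div}}
\def\sn{\operatorname{sn}}
\def\cs{\operatorname{cs}}
\def\proof{\noindent{\textbf{Proof. }}}
\def\QED{\hfill {$\square$}\goodbreak \medskip}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\begin{document}

\title{Discs with prescribed mean curvature in the hyperbolic space:\\ the sharp length and area conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\footnotesize {\bf Abstract.} \it
Let $k>1$ and let $K$ be a smooth function on $\H^3$ with $|K|\le k$. We prove that every Jordan curve of length at most $2\pi/\sqrt{k^2-1}$ spans a disc of mean curvature $K$. The bound is optimal. The result extends to Cartan--Hadamard $3$-manifolds, and in $\R^3$ it gives the optimal bound $2\pi/k$.
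We also determine the optimal condition on the least spanning area for the existence of energy minimizing solutions. In $\H^3$ and in $\R^3$ the threshold is half the energy of a round $k$-bubble. In particular, for such solutions Steffen's constant $2\pi/3$ cannot be increased, although circles suggest the value $\pi$.}

\bigskip

\section{Introduction}

Fix a bounded smooth function $K$ on the hyperbolic space $\H^3$ and an oriented Jordan curve $\Gamma$. The Plateau problem asks for a {\em $K$-disc} spanning $\Gamma$, namely a conformal map $u$ of the unit disc which has boundary $\Gamma$ and mean curvature $K(u)$ away from its branch points. Solutions are critical points of
$$
E_K(u)=D(u)-2V_K(u)\,,
$$
where $D$ is the Dirichlet integral and $V_K$ is the volume weighted by $K$.

The same functional governs the $K$-bubbles studied by Cora and Musina \cite{CM}, who name the Plateau problem as a motivation. They observe that for $K\equiv k>1$ the energy is unbounded from below, and that little is known about its compactness properties. Some smallness assumption on $\Gamma$ is certainly needed, since a circle longer than the equator of a $k$-bubble spans no $k$-disc. Our purpose is to find out how small $\Gamma$ has to be, in terms of its length $L_\Gamma$ and of the least area $A_\Gamma$ of a disc spanning it.

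To cover the Euclidean case as well, we let $M$ be a complete, simply connected $3$-manifold and assume throughout that
\begin{equation}\label{eq:standing}
{\rm sec}_M\le -c^2\le 0\,,\qquad K\in C^\infty(M)\,,\qquad |K|\le k\,,\qquad \kappa:=k^2-c^2>0\,.
\end{equation}
The model cases are $\H^3$, with $c=1$, and $\R^3$, with $c=0$.

\medskip

Two kinds of sufficient conditions are classical. The first requires that $\Gamma$ be contained in a ball whose boundary has mean curvature at least $k$. It is due to Hildebrandt \cite{Hi} in $\R^3$, and to Hildebrandt and Kaul \cite{HK} and Gulliver \cite{Gu} in Riemannian manifolds. The radius of the ball is optimal, by Heinz's nonexistence theorem for circles \cite{He1}.

The second kind applies to curves of any diameter. It was introduced by Wente \cite{We} and improved by Steffen \cite{St1}, whose condition in $\R^3$ reads
\begin{equation}\label{eq:Steffen}
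k^2A_\Gamma\le \frac{2\pi}{3}\,.
\end{equation}
Riemannian versions are due to Duzaar and Steffen \cite{DS}. Circles only show that the constant in (\ref{eq:Steffen}) cannot exceed $\pi$, and it has long been asked whether $\pi$ is the right value, see \cite{St2,Str}.

In terms of the length, these two criteria give solutions in $\R^3$ for $kL_\Gamma\le 4$ and for $kL_\Gamma\le\sqrt{8/3}\,\pi$, respectively. For convex plane curves and constant $K$, L\'opez and Montiel \cite{LM2} reached $kL_\Gamma<\sqrt3\,\pi$. The obstruction given by circles only appears at $2\pi$. In $\H^3$ the gap is much wider. As $k\to1$, the two criteria cover all curves only up to a length of order $|\log(k-1)|$, while the first circles without solutions have length of order $(k-1)^{-1/2}$.

Our main result closes this gap. We call a $K$-disc $u$ {\em small} if $E_K(u)\le E_K(v)$ for every map $v$ that spans $\Gamma$ and satisfies $D(v)\le D(u)$. The solutions of Wente and Steffen are of this kind.

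\begin{Theorem}[Length condition]\label{T:length}
Assume (\ref{eq:standing}), and let $\Gamma\subset M$ be a rectifiable oriented Jordan curve with
\begin{equation}\label{eq:length}
L_\Gamma\le\frac{2\pi}{\sqrt{k^2-c^2}}\,.
\end{equation}
Then $\Gamma$ spans a $K$-disc $u$ of area
\begin{equation}\label{eq:cap}
A(u)\le\frac{2\pi}{\kappa}\Big(1-\sqrt{1-\frac{\kappa L_\Gamma^2}{4\pi^2}}\;\Big)\,.
\end{equation}
If $\Gamma$ is smooth, then $u$ can be taken small.
\end{Theorem}

In $\H^3$ and in $\R^3$, a circle that violates (\ref{eq:length}) spans no $k$-disc at all (Theorem \ref{T:circle}). The right hand side of (\ref{eq:cap}) is the area of the small spherical cap bounded by a circle of length $L_\Gamma$.

As in \cite{We,St1}, we minimize $E_K$ under a constraint $D\le a$. In those papers the constraint is shown to be inactive by comparing energy levels, which cannot give a sharp length bound. We use instead the equation satisfied by a constrained minimizer. Its Lagrange multiplier can only lower the mean curvature, so that its Gauss curvature is at most $\kappa$. For the right choice of $a$, Bol's isoperimetric inequality then forces the multiplier to vanish. Bol's inequality was used in \cite{LM1} to characterize spherical caps; we are not aware of an earlier use in the existence theory.

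\medskip

We turn to the area condition. Let $e_k$ be the energy of a round sphere of mean curvature $k$ in the space form of curvature $-c^2$. Thus
$$
e_k=4\pi\Big(\frac k2\ln\frac{k+1}{k-1}-1\Big)\ \text{ in }\H^3\,,\qquad\qquad e_k=\frac{4\pi}{3k^2}\ \text{ in }\R^3\,.
$$
The next statement reduces to (\ref{eq:Steffen}) in $\R^3$. Its proof is the argument of \cite{St1,DS}, which we include since it takes a few lines in our setting.

\begin{Theorem}\label{T:area}
Assume (\ref{eq:standing}). Every smooth oriented Jordan curve $\Gamma\subset M$ with $A_\Gamma\le e_k/2$ spans a small $K$-disc.
\end{Theorem}

In view of Theorem \ref{T:length}, one might expect circles to be extremal here as well. Our second main result shows that they are not, and that $e_k/2$ is the exact threshold for small solutions.

\begin{Theorem}[Sharpness of the area condition]\label{T:sharp}
Let $M$ be $\H^3$ or $\R^3$, let $k>c$ and $\alpha>e_k/2$. There exist $K\in C^\infty(M)$ with $0<K\le k$ and a smooth oriented Jordan curve $\Gamma$ with $A_\Gamma<\alpha$, such that $\Gamma$ spans no small $K$-disc. More strongly, no $K$-disc $u$ spanning $\Gamma$ satisfies
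\begin{equation}\label{eq:maxvol}
V_K(v)\le V_K(u)\quad\text{for every $v$ spanning $\Gamma$ with $D(v)\le D(u)$\,.}
\end{equation}
\end{Theorem}

The curve bounds a comb with many thin teeth, drawn on a hemisphere. The density of the teeth is tuned so that a drop spreads along the comb at constant pressure until it fills a round bubble. The mechanism is the Cassie--Baxter law for the wetting of porous surfaces, see \cite{AD}. We combine it with a calibration by translates of a hemisphere, as in the nonparametric theory \cite{Gi}.

Theorem \ref{T:sharp} has two limitations. The function $K$ is not constant, and $K$-discs that violate (\ref{eq:maxvol}) are not excluded. We do not decide whether some solution, possibly not minimizing, always exists in $\R^3$ when $2\pi/3<k^2A_\Gamma\le\pi$.

Theorems \ref{T:length} and \ref{T:area} are proved in Section \ref{S:min}, and Theorem \ref{T:sharp} in Section \ref{S:sharp}. The Appendix contains the form of Bol's inequality that we need and the nonexistence result for circles.

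\section{Notation and preliminaries}

\subsection{The ambient space}

We fix an orientation of $M$ and identify $M$ with $\R^3$ through normal coordinates. The closed geodesic ball $\B_R$ about the origin is then a Euclidean ball, and the nearest point retraction $M\to\B_R$ does not increase distances. Scalar products, vector products, areas and volumes always refer to the metric of $M$.

Let $I(A)$ be the volume of the ball whose boundary has area $A$ in the space form of curvature $-c^2$. That boundary has mean curvature $(c^2+4\pi/A)^{1/2}$, hence
$$
I(0)=0\,,\qquad I'(A)=\tfrac12\,(c^2+4\pi/A)^{-1/2}\,.
$$
Therefore $I$ is convex and $I(A)\le A^{3/2}$. Moreover $A-2kI(A)$ increases on $[0,4\pi/\kappa]$, so that
\begin{equation}\label{eq:I}
2kI(A)\le A\quad\text{for }0\le A\le \frac{4\pi}\kappa\,,\qquad\qquad \frac{4\pi}\kappa-2kI\Big(\frac{4\pi}\kappa\Big)=e_k\,.
\end{equation}
By Kleiner's theorem \cite{Kl}, a bounded subset of $M$ of perimeter $P$ has volume at most $I(P)$. We apply this to level sets and use the superadditivity of $I$ to get
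\begin{equation}\label{eq:iso}
\int_M|w|\le I\big(|Dw|(M)\big)
\end{equation}
for every integer valued $w\in BV(M)$ with compact support.

\subsection{Function spaces and the volume functional}

Let $B\subset\R^2$ be the unit disc. We denote by $\CG$ the set of bounded maps $u\in H^1(B,M)$ whose trace is a continuous, weakly monotone, orientation preserving parametrization of $\Gamma$. These are the maps that {\em span} $\Gamma$. We put
$$
D(u)=\frac12\int_B|\nabla u|^2\,,\qquad A(u)=\int_B|u_x\wedge u_y|\,,\qquad V_K(u)=\int_Bu^*\beta\,,
$$
where $\beta$ is a smooth $2$-form with $d\beta=K\,{\rm vol}_M$. We write $dA$ for the area element of $u$, and $\nu=u_x\wedge u_y/|u_x\wedge u_y|$ for its normal.

For the following standard facts we refer to \cite{Mo,St1,DS}. Let $\Gamma$ be smooth.

\begin{itemize}
\item[$i)$] Each $u\in\CG$ defines an integer rectifiable current $[u]$ with boundary $\Gamma$ and mass $\mathbf M([u])\le A(u)\le D(u)$. Hence, for $u,v\in\CG$, the cycle $[u]-[v]$ is the boundary of an integer valued function $w\in BV(M)$ with compact support, and
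\begin{equation}\label{eq:vol}
V_K(u)-V_K(v)=\int_MKw\,,\qquad |V_K(u)-V_K(v)|\le k\,I\big(\mathbf M([u]-[v])\big)\,.
\end{equation}
The inequality comes from (\ref{eq:iso}).

\item[$ii)$] Any Lipschitz map $v\in\CG$ has reparametrizations in $\CG$, with the same $V_K$, whose Dirichlet integrals are arbitrarily close to $A(v)$.

\item[$iii)$] $A_\Gamma=\inf_{\CG}D$ is achieved by a conformal minimal disc $u_0$.

\item[$iv)$] A sequence in $\CG$ with values in a fixed ball and bounded Dirichlet integrals has a subsequence which, after M\"obius reparametrizations, converges weakly in $H^1$ to a map in $\CG$.
\end{itemize}

\subsection{$K$-discs}

A $K$-disc is a map $u\in\CG\cap C^0(\overline B)\cap C^\infty(B)$ such that
\begin{equation}\label{eq:system}
\nabla_xu_x+\nabla_yu_y=-2K(u)\,u_x\wedge u_y\,,\qquad |u_x|=|u_y|\,,\quad \langle u_x,u_y\rangle=0\,.
\end{equation}
With this convention spheres have positive mean curvature with respect to the outer normal. If $\Gamma$ is smooth, then every $K$-disc belongs to $C^1(\overline B)$, by the boundary regularity theorem for conformal solutions of systems with quadratic growth \cite{He2,HH}. In particular $u|_{\partial B}$ has length $L_\Gamma$.

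For any smooth vector field $Y$ on $M$ that vanishes near $\Gamma$, a $K$-disc satisfies
\begin{equation}\label{eq:first}
\int_B\big(\div\, Y-\langle\nabla_\nu Y,\nu\rangle\big)\,dA=2\int_BK\,\langle Y,\nu\rangle\, dA\,.
\end{equation}
The monotonicity formula \cite{Si} holds in $M$ with constants depending only on $k$, because ${\rm sec}_M\le0$. Applying it to disjoint balls centered on the surface, we obtain $c_k>0$ such that, for every Jordan domain $\Omega\subseteq B$,
\begin{equation}\label{eq:mono}
A(u|_\Omega)\ge c_k\min\{d,d^2\}\,,\qquad d:=\max_{z\in\overline\Omega}{\rm dist}\big(u(z),u(\partial\Omega)\big)\,.
\end{equation}

\section{Minimizing the energy under an area constraint}\label{S:min}

The energy is weakly lower semicontinuous as long as the Dirichlet integral does not exceed the area $4\pi/\kappa$ of a $k$-bubble. This goes back in substance to \cite{St1,DS}; here is a short proof.

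\begin{Lemma}\label{L:lsc}
Let $\Gamma$ be smooth, and let $u_n,u\in\CG$ take values in a fixed ball. If $u_n\rightharpoonup u$ in $H^1$ and $D(u_n)\le4\pi/\kappa$, then $E_K(u)\le\liminf E_K(u_n)$.
\end{Lemma}

\proof
We may pass to subsequences, and assume that $u_n\to u$ almost everywhere. Put $v_n=u_n-u$ in coordinates, and let $g$ be the metric tensor. For every continuous function $F$ we have $F(u_n)\nabla u\to F(u)\nabla u$ in $L^2$, while $\nabla v_n\rightharpoonup0$. Expanding the quadratic terms we get
\begin{gather*}
D(u_n)=D(u)+\frac12\int_B|\nabla v_n|^2_{g(u_n)}+o(1)\,,\\
\int_Bu_n^*\omega-\int_Bu^*\omega=\int_B\omega_{u_n}(\partial_xv_n,\partial_yv_n)+o(1)
\end{gather*}
for every smooth $2$-form $\omega$. Let $\delta=\lim D(u_n)-D(u)\in[0,4\pi/\kappa]$. If $|\omega|\le1$, the last integral is at most $\delta+o(1)$.

Write $[u_n]-[u]=\partial w_n$. The functions $w_n$ are bounded in $BV$ and supported in a fixed ball, so they converge in $L^1$ to an integer valued function $w$. By the previous estimate $|Dw|(M)\le\delta$. Now (\ref{eq:vol}), (\ref{eq:iso}) and (\ref{eq:I}) give
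$$
\lim E_K(u_n)-E_K(u)=\delta-2\int_MKw\ge\delta-2kI(\delta)\ge0\,.
$$
\QED

\begin{Lemma}\label{L:min}
Let $\Gamma$ be smooth and $A_\Gamma<a\le4\pi/\kappa$. Then $E_K$ achieves its infimum on $\{v\in\CG~|~D(v)\le a\}$ at a map $u$ which is a $(tK)$-disc for some $t\in[0,1]$. If $D(u)<a$, one can take $t=1$.
\end{Lemma}

\proof
We first assume that $K$ is supported in the interior of a ball $\B_R\supset\Gamma$.

\paragraph{Existence.}
Composing a map with the retraction onto $\B_R$ does not increase $D$. It does not change $V_K$ either, because the obvious homotopy moves only points outside $\B_R$. Thus there is a minimizing sequence with values in $\B_R$, and the infimum is finite by (\ref{eq:vol}). Fact $iv)$ and Lemma \ref{L:lsc} provide a minimizer $u$ with values in $\B_R$. It minimizes among all competitors, with no restriction on their range.

\paragraph{Continuity.}
For a disc $B_r(z)\subset B$, put $\Psi(r)=D(u|_{B_r(z)})$. For almost every $r$, the extension $h$ of $u|_{\partial B_r(z)}$ which is harmonic in coordinates satisfies $D(h)\le Cr\Psi'(r)$.

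If $D(h)\le\Psi(r)$, then replacing $u$ by $h$ on $B_r(z)$ respects the constraint. In this case minimality and (\ref{eq:vol}) give
$$
\Psi(r)-D(h)\le2kI(2\Psi(r))\le C\Psi(r)^{3/2}.
$$
In either case $\Psi(r)\le2D(h)\le Cr\Psi'(r)$ for almost all $r$ below a radius independent of $z$.

By Morrey's Dirichlet growth theorem, $u$ is H\"older continuous in $B$. Moreover, its oscillation on $B_{r/2}(z)$ is at most $C\Psi(r)^{1/2}$ for small $r$. Together with the continuity of the trace, this estimate implies $u\in C^0(\overline B)$ by the Courant--Lebesgue argument, as in \cite{HK}.

\paragraph{The equation.}
Reparametrizations preserve $V_K$, and those that lower $D$ respect the constraint. Hence $u$ minimizes $D$ among its reparametrizations, and is conformal.

Next consider the differentials $D'$ and $V_K'$ at $u$, acting on $C_c^\infty(B,\R^3)$. We claim that
\begin{equation}\label{eq:multiplier}
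D'=2t\,V_K'\qquad\text{for some }t\in[0,1]\,.
\end{equation}
If $D(u)<a$, this holds with $t=1$. If $D(u)=a$ and $D'=0$, it holds with $t=0$. In the remaining case, $D'\varphi<0$ implies $(D'-2V_K')\varphi\ge0$. Therefore $D'-2V_K'=-\lambda D'$ for some $\lambda\ge0$, and (\ref{eq:multiplier}) holds with $t=(1+\lambda)^{-1}$.

Thus $u$ is a continuous weak solution of (\ref{eq:system}) with $tK$ in place of $K$. Such solutions are smooth, so $u$ is a $(tK)$-disc.

\paragraph{Removing the assumption on the support.}
Let $K_R=\chi_RK$, where $0\le\chi_R\le1$ is smooth, equals $1$ on $\B_{R-1}$ and is supported in the interior of $\B_R$. Let $u_R$ be the corresponding minimizer. By (\ref{eq:mono}), all the maps $u_R$ take values in a ball $\B_{R_0}$ independent of $R$.

For $R>R_0+1$, differences of $E_{K_R}$ and of $E_K$ agree on maps with values in $\B_{R-1}$. It follows that $E_K(u_R)$ does not depend on such $R$. Since each competitor takes values in some $\B_{R-1}$, any of these maps $u_R$ minimizes $E_K$, and it is a $(tK)$-disc.
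\QED

\paragraph{Proof of Theorem \ref{T:length}.}
We start with a smooth curve $\Gamma$, and choose
$$
a=\frac{2\pi}{\kappa}\,.
$$
Lemma \ref{L:Bol} in the Appendix, applied to the minimal disc $u_0$, gives $A_\Gamma\le L_\Gamma^2/4\pi\le\pi/\kappa<a$. Let $u$ and $t$ be given by Lemma \ref{L:min}.

Suppose that $t<1$. Then $A(u)=D(u)=a$, and the mean curvature of $u$ is bounded by $tk$. Put $\kappa_t=\max\{t^2k^2-c^2,0\}$, so that $\kappa_t<\kappa$. Lemma \ref{L:Bol} yields
$$
L_\Gamma^2\ge4\pi a-\kappa_ta^2>4\pi a-\kappa a^2=\frac{4\pi^2}{\kappa}\,,
$$
which contradicts (\ref{eq:length}). Hence $t=1$, and $u$ is a small $K$-disc. Finally, $L_\Gamma^2\ge4\pi A(u)-\kappa A(u)^2$ and $A(u)\le2\pi/\kappa$ imply (\ref{eq:cap}).

\medskip

Now let $\Gamma$ be rectifiable. By smoothing inscribed polygons in general position, we find smooth Jordan curves $\Gamma_n$ with $L_{\Gamma_n}\to L_\Gamma$, whose parametrizations are uniformly Lipschitz and converge uniformly to an injective parametrization of $\Gamma$. Choose $t_n\to1$ such that $\kappa_n:=t_n^2k^2-c^2$ satisfies $0<\kappa_nL_{\Gamma_n}^2\le4\pi^2$ and $t_n\le 1$. The first part of the proof gives $(t_nK)$-discs $u_n$ spanning $\Gamma_n$, with $A(u_n)\le2\pi/\kappa_n$. We normalize them by a three point condition.

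We claim that the $u_n$ are equicontinuous on $\overline B$. Fix $\ell>0$. By the Courant--Lebesgue lemma and the three point condition there is $r_\ell>0$ with the following property. For all large $n$ and every $z\in\overline B$, there is $r\in(r_\ell,\sqrt{r_\ell})$ such that the boundary of $\Omega=B\cap B_r(z)$ is mapped by $u_n$ to a curve of length at most $\ell$. Lemma \ref{L:Bol} and the bound on the total area give
$$
\ell^2\ge A(u_n|_\Omega)\big(4\pi-\kappa_nA(u_n|_\Omega)\big)\ge2\pi A(u_n|_\Omega)\,.
$$
By (\ref{eq:mono}), $u_n(\Omega)$ has diameter at most $C\ell$ when $\ell$ is small. The claim follows.

A subsequence converges uniformly on $\overline B$. By the interior estimates for equicontinuous solutions of (\ref{eq:system}), it also converges smoothly on compact subsets of $B$. The limit is a $K$-disc spanning $\Gamma$, and (\ref{eq:cap}) passes to the limit by lower semicontinuity.
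\QED

\paragraph{Proof of Theorem \ref{T:area}.}
Take $a=4\pi/\kappa-A_\Gamma$. We have $a>A_\Gamma$, because $2A_\Gamma\le e_k<4\pi/\kappa$. Let $u$ be given by Lemma \ref{L:min}. If $D(u)<a$ we are done. Otherwise (\ref{eq:vol}) and (\ref{eq:I}) give
$$
E_K(u)-E_K(u_0)\ge a-A_\Gamma-2kI(a+A_\Gamma)=e_k-2A_\Gamma\ge0\,.
$$
Then $u_0$ is a minimizer too. It is smooth and conformal, and $D(u_0)<a$, so it is a small $K$-disc.
\QED

\section{Sharpness of the area condition}\label{S:sharp}

In this section $M$ is $\H^3$ or $\R^3$. We use cylindrical coordinates about a geodesic, in which the metric is
$$
dr^2+\sn^2(r)\,d\theta^2+\cs^2(r)\,dz^2\,.
$$
Here $(\sn,\cs)=(\sinh,\cosh)$ in $\H^3$, and $(\sn r,\cs r)=(r,1)$ in $\R^3$. We put $e_z=\cs(r)^{-1}\partial_z$. The translations in $z$ are isometries.

For every continuous function $h(r)$, the flux form of the field $h\,e_z$ is $h\,\sn(r)\,dr\wedge d\theta$, which is closed. Hence
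\begin{equation}\label{eq:vertical}
\text{the flux }\int_B\langle h\,e_z,\nu\rangle\,dA\ \text{ is the same for all maps in }\CG\,.
\end{equation}

\subsection{The curves and the prescribed functions}

Fix $k_0\in(c,k)$ such that $e_{k_0}/2<\alpha$, and $\eps>0$ such that $(1+\eps)k_0<k$. Let $\rho$ be the radius of the spheres of mean curvature $k_0$, and put
$$
f(r)=\min\Big\{k_0\,\frac{\sn r}{\cs r}\,,\,1\Big\}\,.
$$
Then $f<1$ exactly on $[0,\rho)$. Consider the sphere of radius $\rho$ centered at the point $r=z=0$. The outer normal of its upper half is $f\partial_r+\sqrt{1-f^2}\,e_z$. We denote its lower half by $S$, and orient $S$ by the upward normal
$$
n=-f\partial_r+\sqrt{1-f^2}\,e_z\,.
$$
We use $(r,\theta)$ as coordinates on $S$. If $\xi$ is the cosine of the polar angle, then $\sn^2r=(1-\xi^2)\sn^2\rho$ on $S$, and a direct computation gives
\begin{equation}\label{eq:half}
\int_S(1-f^2)\,dA=2\pi\int_0^1\frac{\xi^2}{k_0^2-c^2\xi^2}\,d\xi=\frac{e_{k_0}}2\,.
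\end{equation}
We define the density of the comb by
$$
\sigma=1\quad\text{for }r<r_0\,,\qquad\qquad\sigma=1-f^2\quad\text{for }r_0\le r\le\rho\,.
$$
By (\ref{eq:half}) we can fix $r_0\in(0,\rho)$ so small that $\int_S\sigma\,dA<\alpha$.

Since $\sigma$ is nonincreasing, there is a $2\pi$-periodic function $R(\theta)$ which exceeds $r$ on a fraction $\sigma(r)$ of each period. Approximating $R(j\theta)$ in measure, we get smooth $2\pi$-periodic functions $R_j$ with values in $[r_0,\rho)$ such that the discs
$$
W_j=\{(r,\theta)\in S~|~r<R_j(\theta)\}
$$
satisfy
\begin{equation}\label{eq:weak}
\mathbf 1_{W_j}\rightharpoonup\sigma\quad\text{weakly$^*$ in }L^\infty(S)\,.
\end{equation}
We orient $W_j$ by $n$ and put $\Gamma_j=\partial W_j$. This is a smooth Jordan curve, and $A_{\Gamma_j}\le|W_j|<\alpha$ for large $j$.

Next, notice that
$$
\div(f\partial_r)=f'+\Big(\frac{\sn'}{\sn}+\frac{\cs'}{\cs}\Big)f
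$$
equals $2k_0$ for $r<\rho$ and lies in $(0,2k_0)$ for $r>\rho$. We round off the corner of $f$ at $\rho$, after raising $f$ slightly on $(r_0,\rho)$. This produces smooth nondecreasing functions $f_j$ such that $f_j\to f$ uniformly and
$$
f_j=f\ \text{ on }[0,r_0]\,,\qquad f_j=1\ \text{ on }[\rho,\infty)\,,\qquad 0<P_j:=\tfrac12\div(f_j\partial_r)\le k_0+o(1)\,.
$$
The prescribed functions are
$$
K_j=(1+\eps)P_j\,.
$$
They are smooth, $0<K_j\le k$ for large $j$, and $K_j=(1+\eps)k_0$ in the tube $\{r\le r_0\}$.

\subsection{The calibration}

For $t\in[0,1]$ we introduce the unit vector fields
$$
X_{j,t}=tf_j\,\partial_r+\sqrt{1-t^2f_j^2}\;e_z\,,\qquad X_t=tf\,\partial_r+\sqrt{1-t^2f^2}\;e_z\,.
$$
The {\em defect} of a map $v\in\mathcal C(\Gamma_j)$ is
$$
\delta_{j,t}(v)=\int_B\big(1-\langle X_{j,t},\nu\rangle\big)\,dA=\frac12\int_B|\nu-X_{j,t}|^2\,dA\,.
$$
By (\ref{eq:vol}) and (\ref{eq:vertical}), for $u,v\in\mathcal C(\Gamma_j)$ we have
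\begin{equation}\label{eq:defect}
\delta_{j,t}(u)-\delta_{j,t}(v)=A(u)-A(v)-\frac{2t}{1+\eps}\big(V_{K_j}(u)-V_{K_j}(v)\big)\,.
\end{equation}
On $S\cap\{r>r_0\}$,
$$
\langle X_t,n\rangle=-tf^2+\sqrt{1-t^2f^2}\sqrt{1-f^2}\ge1-2f^2=2\sigma-1\,.
$$
Equivalently,
\begin{equation}\label{eq:Young}
(1-\sigma)\big(1+\langle X_t,n\rangle\big)\ge\sigma\big(1-\langle X_t,n\rangle\big)\,,\qquad\text{with equality if }t=1\,.
\end{equation}
This is the reason for our choice of $\sigma$. For $t=1$, a surface pays the same defect whether it covers the teeth of the comb or the gaps between them. We put
$$
d_t=\int_{S\cap\{r>r_0\}}\sigma\big(1-\langle X_t,n\rangle\big)\,dA\,.
$$

From now on we argue by contradiction. We assume that, for infinitely many $j$, there is a $K_j$-disc $u_j$ that spans $\Gamma_j$ and satisfies (\ref{eq:maxvol}). We pass to subsequences without notice.

\begin{Lemma}\label{L:upper}
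There are $t_j\to t\in[0,1]$ such that $\limsup\delta_{j,t_j}(u_j)\le d_t$.
\end{Lemma}

\proof
For $s\in[r_0,\rho]$, let $N_{j,s}$ be the annulus that joins the circle $S\cap\{r=s\}$ to $\Gamma_j$ along the meridians of $S$. It covers $W_j\cap\{r>s\}$ with normal $n$, and $(S\cap\{r<s\})\setminus W_j$ with normal $-n$. Attaching to $N_{j,s}$ a disc bounded by that circle, we obtain a Lipschitz map in $\mathcal C(\Gamma_j)$.

We form a continuous path of such maps in three consecutive stages. Each member carries a value of $t$.
\begin{itemize}
\item[$a)$] $s=r_0$ and $t$ runs from $0$ to $1$. The disc is the rotational graph over $\{r\le r_0\}$ with normal $X_t$.
\item[$b)$] $t=1$ and $s$ runs from $r_0$ to $\rho$. The disc is the part $\{r\le s\}$ of a translate of the upper hemisphere.
\item[$c)$] $t=1$ and $s=\rho$. The disc consists of the cylinder $\{r=\rho,\ 0\le z\le\ell\}$ and of the upper hemisphere translated by $\ell$, where $\ell$ runs from $0$ to $\infty$.
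\end{itemize}
Along the path, area and volume vary continuously, and the area tends to infinity.

If $A(u_j)$ does not exceed the area of the initial member, let $v_j$ be that member, so that $t_j=0$. Otherwise let $v_j$ be the first member with $A(v_j)=A(u_j)$, and let $t_j$ be its value of $t$. In the second case, (\ref{eq:maxvol}) and fact $ii)$ apply to all the earlier members. By continuity, $V_{K_j}(v_j)\le V_{K_j}(u_j)$. In both cases (\ref{eq:defect}) gives
$$
\delta_{j,t_j}(u_j)\le\delta_{j,t_j}(v_j)\,.
$$

We may assume that $t_j\to t$, and that the parameters $s_j$ of $v_j$ converge to some $s$. Then $X_{j,t_j}\to X_t$ uniformly. The graph in stage $a)$ has no defect. Neither has the cylinder in stage $c)$, whatever its length, because $f_j(\rho)=1$. The defect of the spherical piece in stages $b)$ and $c)$ tends to zero. By (\ref{eq:weak}), the defect of $N_{j,s_j}$ converges to
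$$
\int_{S\cap\{r>s\}}\sigma\big(1-\langle X_t,n\rangle\big)\,dA+\int_{S\cap\{r_0<r<s\}}(1-\sigma)\big(1+\langle X_t,n\rangle\big)\,dA\,.
$$
If $s>r_0$ then $t=1$, and equality holds in (\ref{eq:Young}). Hence the sum is $d_t$ in every case.
\QED

The next lemma shows that the comb alone accounts for all of this defect.

\begin{Lemma}\label{L:lower}
With $t_j$ and $t$ as in Lemma \ref{L:upper}, and $\nu$, $dA$ referring to $u_j$,
$$
\liminf_{j\to\infty}\int_{\{r(u_j)>r_0\}}\big(1-\langle X_{j,t_j},\nu\rangle\big)\,dA\ge d_t\,.
$$
\end{Lemma}

\proof
The total areas $A(u_j)$ might be unbounded, so we first bound the area inside the tube $\{r<\rho\}$. Put $h_j=(1-t_j^2f_j^2)^{1/2}$. Pointwise,
$$
1-f_j\le1-t_jf_j\langle\partial_r,\nu\rangle=1-\langle X_{j,t_j},\nu\rangle+\langle h_je_z,\nu\rangle\,.
$$
We integrate, and use (\ref{eq:vertical}) to compute the flux of $h_je_z$ on $W_j$. This gives
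\begin{equation}\label{eq:mass}
\int_B(1-f_j)\,dA\le\delta_{j,t_j}(u_j)+|W_j|\le C\,.
\end{equation}
Thus the area of $u_j$ in $\{r\le\rho'\}$ is bounded for every $\rho'<\rho$.

By the Federer--Fleming compactness theorem \cite{Si}, the cycles $[u_j]-[W_j]$ converge in $\{r<\rho\}$ to a locally integer rectifiable current $Z$. By (\ref{eq:weak}), $[u_j]$ converges to
$$
T=\sigma[S]+Z\,.
$$
The restriction of $T$ to $S$ has orientation $n$ and multiplicity $\sigma+m$, where $m$ takes integer values.

Let $0\le\varphi\le1$ be continuous, with compact support in $\{r_0<r<\rho\}$. The flux of $\varphi X_{j,t_j}$ through $u_j$ converges to the flux of $\varphi X_t$ through $T$, and the mass weighted by $\varphi$ is lower semicontinuous. The defect of $T$ outside $S$ is nonnegative, and we discard it. Therefore
$$
\liminf_{j\to\infty}\int_B\varphi\big(1-\langle X_{j,t_j},\nu\rangle\big)dA\ \ge\ \int_S\varphi\,\big(|\sigma+m|-(\sigma+m)\langle X_t,n\rangle\big)\,dA\,.
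$$
Where $m\ge0$, the last bracket is at least $\sigma(1-\langle X_t,n\rangle)$. Where $m\le-1$, it is at least $(1-\sigma)(1+\langle X_t,n\rangle)$, which is no smaller by (\ref{eq:Young}). Letting $\varphi$ increase to $1$ on $\{r_0<r<\rho\}$ proves the lemma.
\QED

\paragraph{Proof of Theorem \ref{T:sharp}.}
Write $X=X_{t_j}$, which coincides with $X_{j,t_j}$ in $\{r\le r_0\}$. By Lemmata \ref{L:upper} and \ref{L:lower}, the defect of $u_j$ in this tube tends to zero. Its area there is bounded by (\ref{eq:mass}). Hence the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:L1}
\int_{\{r(u_j)\le r_0\}}|\nu-X|\,dA\to0\,.
\end{equation}

Fix a smooth function $\varphi=\varphi(r)\ge0$ which equals $1$ near $r=0$ and is supported in $\{r<r_0\}$. The field $Y=\varphi X$ is smooth and vanishes near $\Gamma_j$. In the tube, $\div X=2t_jk_0$, and $\nabla X$ is bounded uniformly in $j$ and in $z$. Moreover $\langle\nabla_\nu X,X\rangle=0$, because $|X|=1$. Consequently
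\begin{align*}
\div\, Y-\langle\nabla_\nu Y,\nu\rangle
&=2t_jk_0\varphi-\varphi\langle\nabla_\nu X,\nu-X\rangle+\big\langle\nabla\varphi,X-\langle X,\nu\rangle\nu\big\rangle\\
&=2t_jk_0\varphi+O(|\nu-X|)\,,
\end{align*}
while
$$
2K_j\langle Y,\nu\rangle=2(1+\eps)k_0\varphi+O(|\nu-X|)\,.
$$
We insert these identities in (\ref{eq:first}). Since $t_j\le1$, from (\ref{eq:L1}) we obtain
$$
2\eps k_0\int_B\varphi\,dA\to0\,.
$$
On the other hand, $W_j$ contains $S\cap\{r<r_0\}$, so (\ref{eq:vertical}) gives
$$
\int_B\varphi\,dA\ge\int_B\langle\varphi e_z,\nu\rangle\,dA=2\pi\int_0^{r_0}\varphi(r)\sn(r)\,dr>0\,.
$$
This is a contradiction. Thus, for every large $j$, no $K_j$-disc spanning $\Gamma_j$ satisfies (\ref{eq:maxvol}).

Finally, a small $K$-disc does satisfy (\ref{eq:maxvol}), since $2\big(V_K(v)-V_K(u)\big)\le D(v)-D(u)\le0$ whenever $D(v)\le D(u)$. The proof is complete.
\QED

\appendix
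\section{Appendix}

Bol's inequality \cite{Bol,BdC} concerns a smooth metric on a closed disc whose Gauss curvature is at most a constant $b\ge0$. It states that the area $A$ and the boundary length $\ell$ satisfy
$$
\ell^2\ge4\pi A-bA^2\,.
$$
It extends to branched surfaces as follows.

\begin{Lemma}\label{L:Bol}
Let $\Omega\subset\R^2$ be a Jordan domain with piecewise smooth boundary, and let $u\in C^\infty(\Omega,M)\cap C^1(\overline\Omega,M)$ be conformal. Assume that the mean curvature of $u$ is at most $h$ in absolute value wherever $\nabla u\ne0$, and put $b=\max\{h^2-c^2,0\}$. Then the length $\ell$ of $u|_{\partial\Omega}$ satisfies $\ell^2\ge4\pi A(u)-bA(u)^2$.
\end{Lemma}

\proof
Put $\Lambda=|u_x|^2$. Where $\Lambda>0$, the Gauss equation shows that the metric $\Lambda\,(dx^2+dy^2)$ has curvature at most $h^2-c^2\le b$. In other words,
$$
\Delta\Lambda-\frac{|\nabla\Lambda|^2}{\Lambda}\ge-2b\Lambda^2\,.
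$$
At the zeros of $\Lambda$ we have $\nabla\Lambda=0$ and $\Delta\Lambda\ge0$. Hence, for every $\eta>0$ and at every point of $\Omega$,
$$
(\Lambda+\eta)\,\Delta\log(\Lambda+\eta)=\Delta\Lambda-\frac{|\nabla\Lambda|^2}{\Lambda+\eta}\ge-2b(\Lambda+\eta)^2\,.
$$
So the smooth metric $(\Lambda+\eta)(dx^2+dy^2)$ has curvature at most $b$. We apply Bol's inequality on smooth Jordan domains that exhaust $\Omega$ and whose boundaries converge to $\partial\Omega$ together with their lengths. Then we let $\eta\to0$.
\QED

We end with the optimality of (\ref{eq:length}). The argument is the flux computation of Heinz \cite{He1}.

\begin{Theorem}\label{T:circle}
Let $M$ be $\H^3$ or $\R^3$, and $k>c$. A circle of length greater than $2\pi/\sqrt{k^2-c^2}$ spans no $k$-disc, for either orientation.
\end{Theorem}

\proof
In the coordinates of Section \ref{S:sharp}, let $\Gamma=\{r=R,\ z=0\}$, so that $L_\Gamma=2\pi\sn R$. Let $u$ be a $k$-disc spanning $\Gamma$. We multiply (\ref{eq:system}) by the Killing field $\partial_z$ and integrate by parts. Using (\ref{eq:vertical}) with $h=\cs$, we get
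$$
2\pi k\sn^2R=2k\,\Big|\int_B\langle\partial_z,\nu\rangle\,dA\Big|\le\int_\Gamma|\partial_z|\,ds=2\pi\sn R\,\cs R\,.
$$
Since $\cs^2=1+c^2\sn^2$, this means that $(k^2-c^2)\sn^2R\le1$.
\QED

{\footnotesize
\begin{thebibliography}{99}

\bibitem{AD} G. Alberti, A. DeSimone, Wetting of rough surfaces: a homogenization approach, Proc. R. Soc. Lond. A 461 (2005), 79--97.

\bibitem{BdC} J.L. Barbosa, M. do Carmo, A proof of the general isoperimetric inequality for surfaces, Math. Z. 162 (1978), 245--261.

\bibitem{Bol} G. Bol, Isoperimetrische Ungleichungen f\"ur Bereiche auf Fl\"achen, Jber. Deutsch. Math.-Verein. 51 (1941), 219--257.

\bibitem{CM} G. Cora, R. Musina, Bubbles with constant mean curvature, and almost constant mean curvature, in the hyperbolic space, arXiv:2008.03227.

\bibitem{DS} F. Duzaar, K. Steffen, Parametric surfaces of least $H$-energy in a Riemannian manifold, Math. Ann. 314 (1999), 197--244.

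\bibitem{Gi} E. Giusti, On the equation of surfaces of prescribed mean curvature. Existence and uniqueness without boundary conditions, Invent. Math. 46 (1978), 111--137.

\bibitem{Gu} R. Gulliver, The Plateau problem for surfaces of prescribed mean curvature in a Riemannian manifold, J. Differential Geom. 8 (1973), 317--330.

\bibitem{He1} E. Heinz, On the nonexistence of a surface of constant mean curvature with finite area and prescribed rectifiable boundary, Arch. Rational Mech. Anal. 35 (1969), 249--252.

\bibitem{He2} E. Heinz, \"Uber das Randverhalten quasilinearer elliptischer Systeme mit isothermen Parametern, Math. Z. 113 (1970), 99--105.

\bibitem{HH} E. Heinz, S. Hildebrandt, Some remarks on minimal surfaces in Riemannian manifolds, Comm. Pure Appl. Math. 23 (1970), 371--377.

\bibitem{Hi} S. Hildebrandt, On the Plateau problem for surfaces of constant mean curvature, Comm. Pure Appl. Math. 23 (1970), 97--114.

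\bibitem{HK} S. Hildebrandt, H. Kaul, Two-dimensional variational problems with obstructions, and Plateau's problem for $H$-surfaces in a Riemannian manifold, Comm. Pure Appl. Math. 25 (1972), 187--223.

\bibitem{Kl} B. Kleiner, An isoperimetric comparison theorem, Invent. Math. 108 (1992), 37--47.

\bibitem{LM1} R. L\'opez, S. Montiel, Constant mean curvature discs with bounded area, Proc. Amer. Math. Soc. 123 (1995), 1555--1558.

\bibitem{LM2} R. L\'opez, S. Montiel, Constant mean curvature surfaces with planar boundary, Duke Math. J. 85 (1996), 583--604.

\bibitem{Mo} C.B. Morrey, The problem of Plateau on a Riemannian manifold, Ann. of Math. 49 (1948), 807--851.

\bibitem{Si} L. Simon, Lectures on geometric measure theory, Australian National University, Canberra, 1983.

\bibitem{St1} K. Steffen, Isoperimetric inequalities and the problem of Plateau, Math. Ann. 222 (1976), 97--144.

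\bibitem{St2} K. Steffen, Parametric surfaces of prescribed mean curvature, in: Calculus of variations and geometric evolution problems, Lecture Notes in Math. 1713, Springer, 1999, 211--265.

\bibitem{Str} M. Struwe, Plateau's problem and the calculus of variations, Princeton University Press, 1988.

\bibitem{We} H.C. Wente, An existence theorem for surfaces of constant mean curvature, J. Math. Anal. Appl. 26 (1969), 318--344.

\end{thebibliography}
}

\end{document}
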